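\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{A short proof of the classification of\\ rotation covariant local tensor valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\Kn}{{\mathcal K}^n}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\D}{{\rm d}}
\newcommand{\rO}{{\rm O}(n)}
\newcommand{\SO}{{\rm SO}(n)}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{relint}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\maketitle

\begin{abstract}
Hug and Schneider have determined all tensor-valued support measures of convex bodies in $\Rn$ that are translation covariant, $\SO$ covariant, locally defined and weakly continuous. We give a short, self-contained proof of their theorem, for all dimensions and ranks. The central question is which tensor measures on polytopes extend continuously to general convex bodies. We obtain those that do as Lebesgue integrals involving the derivative of the nearest point map, without using currents. All others are excluded at once by a parallelogram identity, which results from approximating one paraboloid along two systems of conjugate directions.

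\medskip

{\em Key words and phrases:} Local tensor valuation; support measure; rotation covariance; nearest point map; parallelogram identity

\medskip

{\em Mathematics subject classification:} 52A20, 52B45
\end{abstract}

\section{Introduction}\label{sec1}

The aim of this paper is an elementary proof of the theorem of Hug and Schneider \cite{HS17b} that classifies the rotation covariant local tensor valuations on convex bodies. We begin with its background.

Hadwiger \cite{Had57} characterized the linear combinations of intrinsic volumes as the continuous, rigid motion invariant real valuations, and Alesker \cite{Ale99} proved the corresponding result for the Minkowski tensors. The local versions of these functionals are measures on the pairs formed by a boundary point and an outer unit normal vector. On polytopes, they were characterized by Glasauer \cite{Gla97} in the real case and by Schneider \cite{Sch13} in the $\rO$ covariant tensor case. Hug and Schneider \cite{HS14} then decided which of the tensor measures on polytopes extend weakly continuously to all convex bodies. After Saienko \cite{Sai16} had found examples in dimension three that are covariant under proper rotations only, they solved the problem for the group $\SO$, first on polytopes \cite{HS17a} and then on convex bodies \cite{HS17b}. The latter result is Theorem \ref{Thm2} in Section \ref{sec5} below.

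The proof in \cite{HS17b} builds on the classifications in \cite{HS14} and \cite{HS17a}. It constructs extensions by integrating differential forms over the normal cycle. To show that no further extensions exist, it approximates a body of revolution by polytopes whose symmetry is adapted to the hypothetical extension. This requires square and triangular tessellations, Minkowski averages, error estimates and a series of case distinctions.

Two observations allow us to dispense with all this. First, the tensor measures that do extend depend affinely on the orthogonal projection to the direction space of a face, and this projection is the derivative of the nearest point map. Hence they are given by a Lebesgue integral that makes sense for every convex body, and their continuity follows by integration by parts (Section \ref{sec4}). Second, an elliptic paraboloid is a Minkowski sum of parabolas in many ways. Each decomposition yields approximating polytopes whose relevant faces are parallelepipeds, and the limit of their tensor measures can be computed exactly (Section \ref{sec6}). Comparing two decompositions gives a parallelogram identity, which rules out all remaining candidates in all dimensions (Section \ref{sec7}). What we need about polytopes is proved in Section \ref{sec3}. Thus, no classification result is assumed; we use only textbook facts on convex bodies, measures and Lipschitz maps.

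Several ingredients come from the earlier work. The reduction to measures on subspheres in Lemma \ref{Lem2}, the use of invariant polynomials and the argument for linear independence follow \cite{Sch13, HS14, HS17a}, in abbreviated form. The reduction to translation invariant mappings is that of \cite{Ale99, HS14}. Lifting a lattice to a paraboloid is an idea of \cite{HS14}; our change consists in keeping the paraboloid and varying the conjugate directions. The parallelogram identity as a test for quadratic forms goes back to Jordan and von Neumann \cite{JN35}.

Extension problems for scalar valuations were studied by Alesker \cite{Ale14}, by Hinderer, Hug and Weil \cite{HHW15}, and by Wannerer \cite{Wan20}. The last paper is closest in spirit to Section \ref{sec7}: for angular valuations, it derives from Alesker's irreducibility theorem a functional equation that forces quadratic dependence on the Pl\"ucker coordinates of the faces. Recently, Schuhmacher and Wannerer \cite{SW26} and Knoerr \cite{Kno26} have investigated general translation invariant curvature measures and area measures, respectively, by representation theoretic methods. In particular, Knoerr represents the ${\rm GL}(n,\R)$-smooth area measures by differential forms. None of these results is needed here.

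\section{Notation and Preliminaries}\label{sec2}

Let $n\ge 2$. The space $\Rn$ is oriented and has scalar product $\langle\cdot\,,\cdot\rangle$, norm $\|\cdot\|$ and unit sphere $\Sn$. We put $\Sigma^n=\Rn\times\Sn$ and write $\B(\Sigma^n)$ for its Borel sets and $\Ha^k$ for Hausdorff measure. For a linear subspace $L$, let $\pi_L$ be the orthogonal projection to $L$, and let $\bS_L=\Sn\cap L$.

The space $\Kn$ of convex bodies consists of all nonempty compact convex sets, of any dimension, with the Hausdorff metric; the polytopes are dense in it. Our reference for convex bodies is \cite{Sch14}. The support set $F(K,u)$ is the set of points of $K\in\Kn$ at which $\langle\cdot\,,u\rangle$ is maximal, and
$$\Nor K=\{(x,u)\in\Sigma^n: x\in F(K,u)\}.$$
For a polytope $P$, let $\F_k(P)$ be the set of its $k$-faces, including $P$ itself if $\dim P=k$. For a face $F$ we put $L(F)=\lin(F-F)$ and $\nu(P,F)=\{u\in\Sn:F\subset F(P,u)\}$. Then $\Nor P$ is the disjoint union of the sets $\relint F\times\nu(P,F)$ with $\dim F\le n-1$.

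We identify a symmetric tensor $T$ of rank $p$ with the homogeneous polynomial $a\mapsto T(a):=T(a,\dots,a)$ on $\Rn$, and we denote the space of these tensors by $\T^p$. The symmetric tensor product becomes the product of polynomials, and $\vartheta\in\rO$ acts by $(\vartheta T)(a)=T(\vartheta^{-1}a)$. A vector $x$ stands for the linear form $\langle x,\cdot\rangle$. Further, $Q(a)=\|a\|^2$ and $Q_L(a)=\|\pi_La\|^2$.

Let $\widetilde T_p(\Kn)$ be the real vector space of the mappings $\Gamma:\Kn\times\B(\Sigma^n)\to\T^p$ that satisfy the following four conditions.
\begin{itemize}
\item[(a)] Each $\Gamma(K,\cdot)$ is a $\T^p$-valued measure.
\item[(b)] $\Gamma$ is {\em translation covariant}: for some $q\le p$, called a degree, there are mappings $\Gamma_{p-j}$ with values in $\T^{p-j}$ such that
\begin{equation}\label{2.1}
\Gamma(K+t,\eta+t)=\sum_{j=0}^q\Gamma_{p-j}(K,\eta)\frac{t^j}{j!},\qquad t\in\Rn.
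\end{equation}
Also, $\Gamma$ is $\SO$ {\em covariant}: $\Gamma(\vartheta K,\vartheta\eta)=\vartheta\Gamma(K,\eta)$ for $\vartheta\in\SO$.
\item[(c)] $\Gamma$ is {\em locally defined}: $\Gamma(K,\eta)$ depends only on the set $\eta\cap\Nor K$.
\item[(d)] $\Gamma$ is {\em weakly continuous}: $K\mapsto\int g\,\D\Gamma(K,\cdot)$ is continuous for every continuous function $g:\Sigma^n\to\R$.
\end{itemize}
Here translations act on the first component of $\Sigma^n$, and rotations act on both. If (\ref{2.1}) holds with $q=0$, then $\Gamma$ is {\em translation invariant}. By (c), the measure $\Gamma(K,\cdot)$ is concentrated on the compact set $\Nor K$. By (d), $\Gamma$ is determined by its values on polytopes.

For $r\in\N_0$ we write
$$(x^r\Gamma)(K,\eta)=\int_\eta x^r\,\Gamma(K,\D(x,u)).$$
If $\Gamma\in\widetilde T_p(\Kn)$ is translation invariant, then
\begin{equation}\label{2.2}
(x^r\Gamma)(K+t,\eta+t)=\sum_{j=0}^r\binom{r}{j}(x^{r-j}\Gamma)(K,\eta)\,t^j.
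\end{equation}
The other conditions are evidently inherited, so that $x^r\Gamma\in\widetilde T_{p+r}(\Kn)$.

\section{Tensor Measures on Polytopes}\label{sec3}

A {\em flag} is a pair $(L,u)$, where $u\in\Sn$ and $L$ is a linear subspace of $u^\perp$. A {\em kernel} of rank $p$ is a $\T^p$-valued function $f$ on the set of all flags with
$$f(\vartheta L,\vartheta u)=\vartheta f(L,u)\qquad\mbox{for }\vartheta\in\SO.$$
It has {\em order} $k$ if it vanishes for $\dim L\ne k$. Every kernel is uniquely a sum of kernels of orders $0,\dots,n-1$. For a kernel $f$ and a polytope $P$, let
\begin{equation}\label{3.1}
\Gamma_f(P,\eta)=\sum_{k=0}^{n-1}\sum_{F\in\F_k(P)}\int_F\int_{\nu(P,F)}{\bf 1}_\eta(x,u)f(L(F),u)\,\Ha^{n-k-1}(\D u)\,\Ha^k(\D x).
\end{equation}

The first lemma lists the kernels. It shows, in particular, that they are continuous for fixed $\dim L$.

\begin{lemma}\label{Lem1}
The kernels of order $k$ and rank $p$ have as a basis those of the following functions that have rank $p$, where $m,j,s\in\N_0$:
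\begin{itemize}
\item[\rm (i)] $Q^mQ_L^ju^s$, with $j=0$ if $k\in\{0,n-1\}$;
\item[\rm (ii)] if $n=3$ and $k=1$, also $Q^mQ_L^j\,v(v\times u)u^s$, where $v$ is either unit vector in $L$ and $\times$ is the vector product;
\item[\rm (iii)] if $n=2$, also $Q^m\overline u u^s$, where $\overline u$ arises from $u$ by the rotation through $+\pi/2$.
\end{itemize}
\end{lemma}

\begin{proof}
The listed functions are kernels. Fix a flag $(L,u)$ with $\dim L=k$, and let $M=L^\perp\cap u^\perp$. The stabilizer of the flag in $\rO$ is $G={\rm O}(L)\times{\rm O}(M)$. Since $G$ contains a reflection, $\SO$ is transitive on the flags with $\dim L=k$. Hence $f\mapsto f(L,u)$ identifies the kernels of order $k$ with the tensors invariant under $G^+=G\cap\SO$.

We first determine the $G$ invariant polynomials. Choose a unit vector in each of the spaces $L,M$ that is not $\{0\}$. The span of these vectors and $u$ meets every orbit of $G$, and on this span an invariant polynomial is even in each coordinate belonging to a chosen vector. It is, therefore, a unique polynomial in the nonzero ones among $Q_L,Q_M,u$. By means of $Q=Q_L+Q_M+u^2$ we eliminate $Q_M$, or $Q_L$ if $M=\{0\}$. Thus, (i) is a basis of the $G$ invariant polynomials.

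If $L$ or $M$ has dimension at least two, every point is fixed by a hyperplane reflection in $G$. Then $G^+$ and $G$ have the same orbits and hence the same invariants. Two cases remain. If $n=3$ and $k=1$, then $G^+$ is generated by the simultaneous sign change of the coordinates $v$ and $v\times u$. Its invariants are uniquely of the form $T_1+v(v\times u)T_2$ with $G$ invariant $T_1,T_2$. If $n=2$, then $G^+$ is trivial, and every polynomial is uniquely of the form $T_1+\overline uT_2$ with $G$ invariant $T_1,T_2$.
\end{proof}

In this notation, the tensor measures of \cite{HS17b} are given on polytopes by
\begin{align*}
\phi_k^{r,s,j}&=(r!s!\,\omega_{n-k+s})^{-1}x^r\Gamma_f, && f=Q_L^ju^s\mbox{ of order }k,\\
\widetilde\phi^{r,s,j}&=x^r\Gamma_f, && f=Q_L^j\,v(v\times u)u^s\mbox{ of order }1\quad(n=3),\\
\widetilde\phi_k^{r,s}&=x^r\Gamma_f, && f=\overline uu^s\mbox{ of order }k\quad(n=2),
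\end{align*}
where $\omega_d=\Ha^{d-1}(\bS^{d-1})$.

\begin{lemma}\label{Lem2}
If $\Gamma\in\widetilde T_p(\Kn)$ is translation invariant, there is a kernel $f$ of rank $p$ such that $\Gamma=\Gamma_f$ on polytopes.
\end{lemma}

\begin{proof}
Let $L$ be a subspace of dimension $k\le n-1$, and let $\beta\subset L$ and $\omega\subset\bS_{L^\perp}$ be bounded Borel sets. For all polytopes $P$ with $\beta\subset P\subset L$ we have $\beta\times\omega\subset\Nor P$, so that by (c) they give the same value $\Gamma(P,\beta\times\omega)$. This value is countably additive and translation invariant in $\beta$. If $\mu_L(\omega)$ denotes the value for a half-open unit cube $\beta$, it follows that
\begin{equation}\label{3.2}
\Gamma(P,\beta\times\omega)=\Ha^k(\beta)\mu_L(\omega),
\end{equation}
first for half-open dyadic cubes and then, by uniqueness of measures, for all $\beta$. Here $\mu_L$ is a $\T^p$-valued measure, and $\mu_{\vartheta L}(\vartheta\omega)=\vartheta\mu_L(\omega)$ for $\vartheta\in\SO$.

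Fix $L$. The compact group $G_L=\{\vartheta\in\SO:\vartheta L=L\}$ is transitive on $\bS_{L^\perp}$, by the transitivity on flags noted above. The total variation of $\mu_L$, taken for a rotation invariant norm on $\T^p$, is finite and $G_L$ invariant, hence a multiple of $\Ha^{n-k-1}$. So $\mu_L$ has a bounded Borel density $h$. For $\vartheta\in G_L$, also $u\mapsto\vartheta^{-1}h(\vartheta u)$ is a density. By Fubini's theorem, so is the average
$$h_0(u)=\int_{G_L}\vartheta^{-1}h(\vartheta u)\,\D\vartheta$$
with respect to Haar probability measure. It satisfies $h_0(\vartheta u)=\vartheta h_0(u)$ for all $u\in\bS_{L^\perp}$ and $\vartheta\in G_L$. Therefore, $f(\vartheta L,\vartheta u):=\vartheta h_0(u)$ is well defined for $\vartheta\in\SO$. Doing this for each $k$, we get a kernel $f$ such that every $\mu_L$ has density $f(L,\cdot)$.

Now let $P$ be any polytope, $F\in\F_k(P)$, and let $\beta\subset\relint F$ and $\omega\subset\nu(P,F)$ be Borel sets. From (c), translation invariance and (\ref{3.2}),
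$$\Gamma(P,\beta\times\omega)=\Gamma(F,\beta\times\omega)=\Ha^k(\beta)\mu_{L(F)}(\omega)=\Gamma_f(P,\beta\times\omega).$$
Thus, $\Gamma(P,\cdot)$ and $\Gamma_f(P,\cdot)$ agree on the Borel subsets of each $\relint F\times\nu(P,F)$, and these sets partition $\Nor P$.
\end{proof}

\section{Weakly Continuous Extensions}\label{sec4}

We call a basis kernel from Lemma \ref{Lem1} {\em admissible} if it is of type (i) with $j\le1$, of type (ii) with $j=0$, or of type (iii). Linear combinations of these, possibly of different orders, are also called admissible.

\begin{theorem}\label{Thm1}
If $f$ is an admissible kernel of rank $p$, then $\Gamma_f$ extends to a translation invariant element of $\widetilde T_p(\Kn)$.
\end{theorem}

For $K\in\Kn$ and $z\in\Rn$, let $\xi_K(z)$ be the point of $K$ nearest to $z$, let $d_K(z)=\|z-\xi_K(z)\|$, and for $z\notin K$ let $u_K(z)=(z-\xi_K(z))/d_K(z)$. On $\Rn\setminus K$, the map $(\xi_K,u_K,d_K)$ is the inverse of the bijection
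$$\Nor K\times(0,\infty)\to\Rn\setminus K,\qquad (x,u,t)\mapsto x+tu.$$
The map $\xi_K$ is $1$-Lipschitz, and $K_i\to K$ implies $\xi_{K_i}\to\xi_K$ locally uniformly \cite[Secs.~1.2, 1.8]{Sch14}. We use two standard facts on Lipschitz maps (see \cite{EG92}). Such a map is differentiable almost everywhere, and its derivative is its distributional derivative. Further, the derivatives of two Lipschitz maps agree almost everywhere on the set where the maps agree.

\begin{proof}[Proof of Theorem \ref{Thm1}]
We may assume that $f$ is a basis kernel of order $k$. Since
$$Q_L(a)=\langle\pi_La,a\rangle\qquad\mbox{and, in case (ii),}\qquad \big(v(v\times u)\big)(a)=\langle\pi_La,u\times a\rangle,$$
we can write $f(L,u)=\Phi(u,\pi_L)$ for $\dim L=k$. Here $\Phi(u,X)$ is defined for all linear maps $X:\Rn\to\Rn$, by putting $X$ in place of $\pi_L$ in these expressions. It is polynomial in $u$ and {\em affine} in $X$, and $\Phi(\vartheta u,\vartheta X\vartheta^{-1})=\vartheta\Phi(u,X)$ for $\vartheta\in\SO$.

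As the functions $1,t,\dots,t^{n-1}$ are linearly independent, there is a continuous real function $\rho$ with compact support in $(0,\infty)$ such that
\begin{equation}\label{4.1}
\int_0^\infty\rho(t)\,t^{n-l-1}\,\D t=\delta_{kl},\qquad l=0,\dots,n-1.
\end{equation}
For $K\in\Kn$ we define
\begin{equation}\label{4.2}
\Gamma(K,\eta)=\int_{\Rn\setminus K}{\bf 1}_\eta(\xi_K(z),u_K(z))\,\rho(d_K(z))\,\Phi(u_K(z),D\xi_K(z))\,\D z.
\end{equation}
The integrand is bounded and has bounded support, so (a) holds.

Let $P$ be a polytope and $F\in\F_l(P)$, $l\le n-1$. On the convex set of all points $z=x+tu$ with $x\in\relint F$, $u\in\nu(P,F)$, $t\ge0$, the map $\xi_P$ is the orthogonal projection to the affine hull of $F$. Hence $D\xi_P=\pi_{L(F)}$ almost everywhere on this set. Polar coordinates in $L(F)^\perp$ give $\D z=t^{n-l-1}\,\D t\,\Ha^{n-l-1}(\D u)\,\Ha^l(\D x)$, and (\ref{4.1}) shows that $\Gamma(P,\cdot)=\Gamma_f(P,\cdot)$.

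Translation invariance and $\SO$-covariance follow from the covariance of $\Phi$ and the fact that the nearest point map commutes with rigid motions.

If $\eta\cap\Nor K=\eta'\cap\Nor K'$, then the integrals defining $\Gamma(K,\eta)$ and $\Gamma(K',\eta')$ both extend over $\{x+tu:(x,u)\in\eta\cap\Nor K,\,t>0\}$. On this set $\xi_K=\xi_{K'}$, so the integrands agree almost everywhere. This is (c).

Finally, let $K_i\to K$. For smooth $\psi$ with compact support, integration by parts gives
\begin{equation}\label{4.3}
\int\psi\,D\xi_{K_i}\,\D z\to\int\psi\,D\xi_K\,\D z.
\end{equation}
Since the derivatives are uniformly bounded, (\ref{4.3}) extends to all $\psi\in L^1(\Rn)$. For continuous $g:\Sigma^n\to\R$, put $g_K=g(\xi_K,u_K)\rho(d_K)$ outside $K$ and $g_K=0$ on $K$. The functions $g_{K_i}$ are uniformly bounded, vanish outside a fixed ball and converge pointwise to $g_K$ (recall that $\rho$ vanishes near $0$). So they converge in $L^1$, and together with (\ref{4.3}) for $\psi=g_K$ we get
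$$\int g_{K_i}\,\D z\to\int g_K\,\D z,\qquad\int g_{K_i}D\xi_{K_i}\,\D z\to\int g_KD\xi_K\,\D z.$$
Since $\Phi(u,X)$ is affine in $X$, with coefficients that can be absorbed into $g$, this proves (d).
\end{proof}

The extension is unique, and we denote it again by $\Gamma_f$. In this way, $\phi_k^{r,s,0}$, $\phi_k^{r,s,1}$ (for $1\le k\le n-2$), $\widetilde\phi^{r,s,0}$ and $\widetilde\phi_k^{r,s}$ are defined on all convex bodies. By uniqueness, they coincide with the mappings so denoted in \cite{HS17b}.

\section{The Classification Theorem}\label{sec5}

We can now state the main result of \cite{HS17b}.

\begin{theorem}[Hug and Schneider]\label{Thm2}
Let $n\ge2$ and $p\in\N_0$. The following mappings, with $m,r,s\in\N_0$, together form a basis of $\widetilde T_p(\Kn)$:
\begin{itemize}
\item for every $n$, the $Q^m\phi_k^{r,s,j}$ with $2m+2j+r+s=p$, where $0\le k\le n-1$, $j\in\{0,1\}$, and $j=0$ for $k\in\{0,n-1\}$;
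\item for $n=3$ only, the $Q^m\widetilde\phi^{r,s,0}$ with $2m+r+s+2=p$;
\item for $n=2$ only, the $Q^m\widetilde\phi_k^{r,s}$ with $2m+r+s+1=p$, where $k\in\{0,1\}$.
\end{itemize}
\end{theorem}

Up to positive factors, these are the mappings $x^r\Gamma_f$, where $0\le r\le p$ and $f$ is an admissible basis kernel of rank $p-r$. They belong to $\widetilde T_p(\Kn)$ by Theorem \ref{Thm1} and (\ref{2.2}).

To see that they are linearly independent, suppose that $\sum_rx^r\Gamma_{f_r}=0$ on polytopes, with kernels $f_r$ of rank $p-r$. If $P$ is a polytope with $L(P)=L\ne\Rn$, then on $\relint P\times\bS_{L^\perp}$ this measure has the continuous density $\sum_rx^rf_r(L,u)$, which must vanish. Since $P$ can be translated, the sum vanishes for all $x\in\Rn$. Separating the degrees in $x$, we get $x^rf_r(L,u)=0$ and hence $f_r=0$ for each $r$. The independence now follows from Lemma \ref{Lem1}.

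That the mappings span $\widetilde T_p(\Kn)$ will be deduced from the following special case.

\begin{theorem}\label{Thm3}
Every translation invariant $\Gamma\in\widetilde T_p(\Kn)$ is equal to $\Gamma_f$ for an admissible kernel $f$.
\end{theorem}

Assume this for all ranks, and let $\Gamma\in\widetilde T_p(\Kn)$ satisfy (\ref{2.1}) with $q\ge1$. For $t,t'\in\Rn$, the function $\lambda\mapsto\Gamma(K+t'+\lambda t,\eta+t'+\lambda t)$ is a polynomial of degree at most $q$. Its $q$th difference is
\begin{equation}\label{5.1}
\Gamma_{p-q}(K,\eta)\,t^q=\sum_{i=0}^q(-1)^{q-i}\binom{q}{i}\Gamma(K+t'+it,\eta+t'+it).
\end{equation}
For $t\ne0$, multiplication by $t^q$ is linear and injective. Hence (\ref{5.1}) with $t'=0$ shows that $\Gamma_{p-q}$ satisfies (a), (c), (d) and, on replacing $(K,\eta,t)$ by $(\vartheta K,\vartheta\eta,\vartheta t)$, that it is $\SO$ covariant. It also shows that for general $t'$ the right side equals $\Gamma_{p-q}(K+t',\eta+t')\,t^q$. So $\Gamma_{p-q}$ is translation invariant, and Theorem \ref{Thm3} gives $\Gamma_{p-q}=\Gamma_f$ with admissible $f$. By (\ref{2.2}), the mapping $\Gamma-x^q\Gamma_f/q!$ satisfies (\ref{2.1}) with $q-1$ in place of $q$. Induction on $q$ yields Theorem \ref{Thm2}.

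It remains to prove Theorem \ref{Thm3}. From now on, $\Gamma\in\widetilde T_p(\Kn)$ is translation invariant, and $f$ is its kernel according to Lemma \ref{Lem2}. We only have to show that $f$ is admissible, since then $\Gamma$ and $\Gamma_f$ are weakly continuous and agree on polytopes.

\section{The Approximating Polytopes}\label{sec6}

Fix $e\in\Sn$. For a family $b=(b_1,\dots,b_{n-1})$ of linearly independent vectors and for $I\subset\{1,\dots,n-1\}$, with complement $I^c$, we put $b_I=(b_i)_{i\in I}$. By $[b_I]$ we denote the $|I|$-dimensional volume of the parallelepiped spanned by $b_I$, with $[b_\emptyset]=1$. If $b$ is a basis of $e^\perp$, let
$$A_by=\sum_{i=1}^{n-1}\langle b_i,y\rangle b_i\quad(y\in e^\perp),\qquad S(b)=\sum_{I\subset\{1,\dots,n-1\}}[b_I]^2f(\lin b_I,e).$$

\begin{lemma}\label{Lem3}
If $b,b'$ are bases of $e^\perp$ with $A_b=A_{b'}$, then $S(b)=S(b')$.
\end{lemma}

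\begin{proof}
With the parabolas $\gamma_i(t)=tb_i-\frac12t^2e$ we form, for $N\in\N$, the Minkowski sums
$$K_b=\sum_{i=1}^{n-1}\conv\gamma_i([-1,1]),\qquad P_N=\sum_{i=1}^{n-1}\conv\gamma_i\big([-1,1]\cap N^{-1}{\mathbb Z}\big).$$
The polytopes $P_N$ converge to $K_b$. On $e^\perp$ we use the coordinates $\sigma_i=\langle b_i,y\rangle$, and we consider the normal vectors
$$u(y)=\frac{e+y}{\|e+y\|},\qquad y\in U_b:=\{y\in e^\perp:|\sigma_i|<1\mbox{ for all }i\}.$$
Support sets are additive under Minkowski addition, and
$$\langle\gamma_i(t),e+y\rangle=\tfrac12\sigma_i^2-\tfrac12(t-\sigma_i)^2.$$
Therefore, $F(K_b,u(y))$ consists of the single point
\begin{equation}\label{6.1}
\sum_{i=1}^{n-1}\gamma_i(\sigma_i)=A_by-\tfrac12\langle A_by,y\rangle e.
\end{equation}
On the $i$th summand of $P_N$, the maximum is attained at the grid points $t$ nearest to $\sigma_i$. Let $Z_N$ be the set of midpoints of the $2N$ grid intervals. If $\sigma_i\notin Z_N$, the support set of this summand is a vertex. If $\sigma_i\in Z_N$, it is an edge, with edge vector $w_i/N$, where $w_i=b_i-\sigma_ie$. Thus, $F(P_N,u(y))$ is a translate of the parallelepiped spanned by $w_I/N$, where $I=\{i:\sigma_i\in Z_N\}$.

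Let $g$ be a continuous function on $\Sn$ with support in the open set $u(U_b)$, and write $\Gamma(K,g)=\int g(u)\,\Gamma(K,\D(x,u))$. For a $k$-face $F$ of a polytope $P$, we have $F(P,u)=F$ for $\Ha^{n-k-1}$-almost all $u\in\nu(P,F)$. With $F_u=F(P_N,u)$, formula (\ref{3.1}) therefore gives
$$\Gamma(P_N,g)=\sum_{k=0}^{n-1}\int_{\{u:\,\dim F_u=k\}}g(u)\,\Ha^k(F_u)\,f(L(F_u),u)\,\Ha^{n-k-1}(\D u).$$
Within $u(U_b)$, the $k$th domain of integration consists, up to null sets, of the pieces obtained by fixing $k$ coordinates $\sigma_I\in Z_N^I$ and letting $\sigma_{I^c}$ vary. The Jacobian of this parametrization is $[c_{I^c}]$, where $c_i=\partial u/\partial\sigma_i$. Hence
$$\Gamma(P_N,g)=\sum_IN^{-|I|}\sum_{\sigma_I\in Z_N^I}\int_{(-1,1)^{I^c}}g(u(y))H_I(y)\,\D\sigma_{I^c},$$
where
$$H_I(y)=[w_I]\,[c_{I^c}]\,f(\lin w_I,u(y)).$$
The functions $H_I$ are independent of $N$ and continuous on the closure of $U_b$. So these are Riemann sums. From (d) and $\D\sigma=[b]\,\D y$ we obtain
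\begin{equation}\label{6.2}
\Gamma(K_b,g)=\int_{U_b}g(u(y))H^b(y)\,\D y,\qquad H^b:=[b]\sum_IH_I.
\end{equation}

At $y=0$ we have $w=b$, and $c$ is the basis of $e^\perp$ dual to $b$. Then $c_{I^c}$ is a basis of $e^\perp\cap(\lin b_I)^\perp$, dual to the orthogonal projection of $b_{I^c}$ to this space. The projected vectors span the volume $[b]/[b_I]$, so that $[c_{I^c}]=[b_I]/[b]$. This gives $H^b(0)=S(b)$.

Now let $A_b=A_{b'}$ and $U=U_b\cap U_{b'}$. By (\ref{6.1}), the sets $\Nor K_b$ and $\Nor K_{b'}$ have the same intersection with $\Rn\times u(U)$. By (c), $\Gamma(K_b,g)=\Gamma(K_{b'},g)$ whenever the support of $g$ lies in $u(U)$. In view of (\ref{6.2}), the continuous functions $H^b$ and $H^{b'}$ agree on $U$, in particular at $0$.
\end{proof}

\section{Completing the Proof of Theorem \ref{Thm3}}\label{sec7}

All kernels of order $0$ or $n-1$ are admissible. Let $1\le k\le n-2$, so that $n\ge3$. By Lemma \ref{Lem1}, for $\dim L=k$ we have a finite sum
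\begin{equation}\label{7.1}
f(L,u)=\sum_{j\ge0}Q_L^j\big(B_j(u)+v(v\times u)\,C_j(u)\big),
\end{equation}
where $B_j(u)$ and $C_j(u)$ are linear combinations of the tensors $Q^mu^s$. For $n\ge4$ the second term is absent, and we put $C_j=0$. We have to show that $B_{j+1}=0$ and $C_j=0$ for $j\ge1$.

Let $e\in\Sn$ and $a\in\Rn\setminus\R e$. Choose a positively oriented orthonormal basis $(e_1,\dots,e_{n-1},e)$ with $a\in\alpha e_1+\R e$, $\alpha>0$. For $y\ne0$ in the plane $E=\lin\{e_1,e_2\}$, put
$$L_y=\lin\{y,e_3,\dots,e_{k+1}\},\qquad h(y)=\|y\|^2f(L_y,e)(a),$$
where $L_y=\R y$ if $k=1$.

Let $y,z\in E$ be linearly independent, and let $\lambda_3,\dots,\lambda_{n-1}>0$. The bases
\begin{align*}
b&=(y+z,\,y-z,\,\lambda_3e_3,\dots,\lambda_{n-1}e_{n-1}),\\
b'&=(\sqrt2\,y,\,\sqrt2\,z,\,\lambda_3e_3,\dots,\lambda_{n-1}e_{n-1})
\end{align*}
satisfy $A_b=A_{b'}$, hence $S(b)=S(b')$ by Lemma \ref{Lem3}. In both bases, the first two vectors span a parallelogram in $E$ of the same area. So the terms for which $I$ contains both or neither of the indices $1,2$ cancel. What remains is a polynomial identity in the $\lambda_i$. Comparing the coefficients of $\lambda_3^2\cdots\lambda_{k+1}^2$ (the constant terms if $k=1$), we find the parallelogram identity
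\begin{equation}\label{7.2}
h(y+z)+h(y-z)=2h(y)+2h(z).
\end{equation}

Consider $\psi(t)=h(e_1+te_2)$. For $y=e_1+te_2$ and $v=y/\|y\|$ we have
$$Q_{L_y}(a)=\frac{\alpha^2}{1+t^2}\qquad\mbox{and, if }n=3,\qquad\big(v(v\times e)\big)(a)=\frac{\alpha^2t}{1+t^2}.$$
With the real numbers $\beta_j=B_j(e)(a)$ and $\kappa_j=C_j(e)(a)$, equation (\ref{7.1}) becomes
\begin{equation}\label{7.3}
\psi(t)=\beta_0(1+t^2)+\sum_{j\ge0}\alpha^{2j+2}\,\frac{\beta_{j+1}+\kappa_jt}{(1+t^2)^j}.
\end{equation}
On the other hand, (\ref{7.2}) with $z=\varepsilon e_2$, $\varepsilon\ne0$, reads
$$\psi(t+\varepsilon)-2\psi(t)+\psi(t-\varepsilon)=2\varepsilon^2h(e_2).$$
Thus $\psi''$ is constant, and $\psi$ is a polynomial. Since (\ref{7.3}) is its real partial fraction decomposition, which is unique, we conclude that $\beta_{j+1}=\kappa_j=0$ for all $j\ge1$.

As $e\in\Sn$ and $a\notin\R e$ were arbitrary, $B_{j+1}$ and $C_j$ vanish for $j\ge1$. Hence $f$ is admissible. Theorem \ref{Thm3} is proved, and with it Theorem \ref{Thm2}. \hfill$\Box$

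\medskip

We remark that the two classifications on which \cite{HS17b} relies are obtained along the way. Condition (d) was not needed for Lemma \ref{Lem2}, and the arguments of Section \ref{sec5} apply on polytopes without it, with Lemma \ref{Lem2} in place of Theorem \ref{Thm3}. This gives the theorem of \cite{HS17a}, in which all kernels of Lemma \ref{Lem1} occur. Further, the $Q^m\phi_k^{r,s,j}$ are $\rO$ covariant, whereas the other mappings in Theorem \ref{Thm2} acquire the factor $\det\vartheta$ under $\vartheta\in\rO$. So the former are a basis of the $\rO$ covariant elements of $\widetilde T_p(\Kn)$, which is the main theorem of \cite{HS14}.

\begin{thebibliography}{00}

\bibitem{Ale99} Alesker, S., Description of continuous isometry covariant valuations on convex sets. {\em Geom. Dedicata} {\bf 74} (1999), 241--248.

\bibitem{Ale14} Alesker, S., On extendability by continuity of valuations on convex polytopes. arXiv:1205.1336

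\bibitem{EG92} Evans, L. C., Gariepy, R. F., {\em Measure Theory and Fine Properties of Functions.} CRC Press, Boca Raton, 1992.

\bibitem{Gla97} Glasauer, S., A generalization of intersection formulae of integral geometry. {\em Geom. Dedicata} {\bf 68} (1997), 101--121.

\bibitem{Had57} Hadwiger, H., {\em Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie.} Springer, Berlin, 1957.

\bibitem{HHW15} Hinderer, W., Hug, D., Weil, W., Extensions of translation invariant valuations on polytopes. arXiv:1303.4406

\bibitem{HS14} Hug, D., Schneider, R., Local tensor valuations. {\em Geom. Funct. Anal.} {\bf 24} (2014), 1516--1564.

\bibitem{HS17a} Hug, D., Schneider, R., ${\rm SO}(n)$ covariant local tensor valuations on polytopes. arXiv:1605.00954

\bibitem{HS17b} Hug, D., Schneider, R., Rotation covariant local tensor valuations on convex bodies. arXiv:1606.06028

\bibitem{JN35} Jordan, P., von Neumann, J., On inner products in linear, metric spaces. {\em Ann. of Math.} {\bf 36} (1935), 719--723.

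\bibitem{Kno26} Knoerr, J., Translation invariant area measures on convex bodies. arXiv:2605.30927

\bibitem{Sai16} Saienko, M., Tensor-valued valuations and curvature measures in Euclidean spaces. PhD Thesis, University of Frankfurt, 2016.

\bibitem{Sch13} Schneider, R., Local tensor valuations on convex polytopes. {\em Monatsh. Math.} {\bf 171} (2013), 459--479.

\bibitem{Sch14} Schneider, R., {\em Convex Bodies: The Brunn--Minkowski Theory.} 2nd edn, Cambridge University Press, Cambridge, 2014.

\bibitem{SW26} Schuhmacher, J., Wannerer, T., Translation invariant curvature measures of convex bodies. arXiv:2601.14193

\bibitem{Wan20} Wannerer, T., On the extendability by continuity of angular valuations on polytopes. arXiv:1907.11606

\end{thebibliography}
\end{document}
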